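\documentclass[oneside,leqno,11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Isomorphism and quasi-isomorphism]{A short proof that isomorphism
  and quasi-isomorphism of $p$-local torsion-free abelian groups are
  incomparable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Coskey showed that for $p$-local torsion-free abelian groups of rank
  $n\geq3$, neither of isomorphism and quasi-isomorphism is Borel
  reducible to the other.  We give a short proof which uses
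  property~(T) and basic $p$-adic Lie theory, and no superrigidity
  theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of two theorems of Coskey \cite{coskey}
about classifying torsion-free abelian groups of finite rank.  The
groups of rank $1$ were classified by Baer \cite{baer}.  Hjorth
\cite{hjorth} showed that the problem is strictly harder in rank $2$,
and Thomas \cite{thomas}, using methods of Adams and Kechris
\cite{adamskechris}, showed that it becomes harder with each further
increase in rank.  Thomas's argument passes through the coarser
relation of quasi-isomorphism.  Coskey's theorems show that for
$p$-local groups, the coarser problem is neither easier nor harder
than the original one.

To state them, let $E$ and $F$ be equivalence relations on standard
Borel spaces.  A \emph{Borel reduction} from $E$ to $F$ is a Borel map
$f$ such that $x\mathrel Ex'$ holds exactly when
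$f(x)\mathrel Ff(x')$.  The relations are \emph{bireducible} if there
are Borel reductions in both directions, and \emph{Borel incomparable}
if there is none in either direction.

For a prime $p$, let $R(n,p)$ be the standard Borel space of rank $n$
subgroups $A\leq\QQ^n$ which are \emph{$p$-local}, that is, which
satisfy $qA=A$ for all primes $q\neq p$.  Two such groups $A,B$ are
isomorphic iff $gA=B$ for some $g\in GL_n(\QQ)$.  They are
\emph{quasi-isomorphic} iff $gA$ is commensurable with $B$ for some
such $g$.  We write $\cong_{n,p}$ and $\sim_{n,p}$ for these two
relations.  The \emph{divisible rank} of $A$ is the largest $k$ for
which $\ZZ(p^\infty)^k$ is a quotient of $A$.  The groups of divisible
rank $k$ form a subspace $R(n,p,k)$, and the restrictions of the two
relations to it are denoted $\cong_{n,p}^k$ and $\sim_{n,p}^k$.  For
$k=0$ and $k=n$ there is only one isomorphism class, so these values
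are left out below.

\begin{thma}[Coskey]
  Let $n\geq3$, let $p$ be prime, and let $k\neq l$ lie in
  $\{1,\ldots,n-1\}$.  Then $\cong_{n,p}^k$ and $\cong_{n,p}^l$ are
  Borel incomparable.
\end{thma}

\begin{thmb}[Coskey]
  Let $n\geq3$, let $p$ be prime, and let $1\leq k\leq n-2$.  Then
  $\cong_{n,p}^k$ and $\sim_{n,p}^k$ are Borel incomparable.
\end{thmb}

We also prove the corresponding statement with no restriction on the
divisible rank.

\begin{corc}[Coskey]
  For $n\geq3$ and $p$ prime, $\cong_{n,p}$ and $\sim_{n,p}$ are Borel
  incomparable.
\end{corc}

The proof in \cite{coskey} rests on Ioana's cocycle superrigidity
theorem \cite{ioana11}, Margulis's superrigidity and normal subgroup
theorems, the congruence subgroup property, and a freeness lemma of
Thomas \cite{plocal}.  It ends with several cases, which are settled
by computing with types of lattices.  None of this is needed here.
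Each relation in Theorems A and B is bireducible with the orbit
relation of $PGL_n(\QQ)$ on a homogeneous space $PGL_n(\QQ_p)/S$.  We
show directly that a Borel reduction between two of these forces the
two subgroups $S$ to be conjugate, possibly after an
inverse-transpose.  Both theorems then follow by looking at the
subgroups.  The argument is the same for all $k$.  In particular it
covers $k=n/2$, whereas the arXiv version of \cite{coskey} derives
half of Theorem B from a result which excludes that value.

Two ideas in the proof are borrowed.  The first is to compare the
values of a map at $x$ and at $xt$, for $t$ near the identity, and to
apply spectral gap.  This is the method of Ioana \cite{ioana16}, who
builds on Furman \cite[Theorem~5.21]{furman} and who applies it also
to the $p$-adic projective line.  For orbit equivalence and real
algebraic groups, \cite[Theorem~F]{ioana17} has a conclusion of the
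same shape as our Theorem~\ref{thm_global}.  The second idea is to
choose an equivariant map with minimal stabilizer $H$, so that
commuting transformations act through the normalizer of $H$.  This
comes from Bader and Furman \cite[\S\S5--6]{baderfurman}.  What we add
is a version of the second idea for tuples of subspaces which are only
approximately equivariant.  It is this that makes freeness, cocycles
and the rigidity of lattices unnecessary.

The next section introduces the homogeneous spaces and proves four
short lemmas about them.  The third section contains the rigidity
argument.  In the fourth we recall the passage from abelian groups to
homogeneous spaces, and in the fifth we deduce the results stated
above.

\section{Homogeneous spaces and spectral gap}

From now on $n\geq3$, $p$ is prime, and $1\leq k,l\leq n-1$.  Put
\[G=PGL_n(\QQ_p),\qquad\Lambda=PGL_n(\QQ),\]
and let $K$ and $\Gamma$ be the images in $G$ of $SL_n(\ZZ_p)$ and
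$SL_n(\ZZ)$.  Then $K$ is compact and open.  Since $\Gamma$ is dense
in $K$ and $\Lambda$ is dense in $G$, the corresponding left
translation actions are ergodic.  Let $\mu$ be the Haar measure on $G$
with $\mu(K)=1$; it is invariant on both sides.  A subset of a
quotient $G/S$ is called null or conull if its preimage in $G$ is.  We
call an automorphism of $G$ \emph{standard} if it is
$g\mapsto hgh^{-1}$ or $g\mapsto hg^{-T}h^{-1}$ for some $h\in G$,
where $g^{-T}$ is the inverse-transpose.  The standard automorphisms
form a group, and they preserve null sets.

Apart from basic measure theory and descriptive set theory
\cite{kechris}, the next two sections use only the following textbook
facts.
\begin{enumerate}
\item[(F1)] $SL_n(\ZZ)$ has property~(T) \cite[Chapter~1]{bhv}, and
  hence so does $\Gamma$.  That is, there are a finite set
  $\Sigma\subset\Gamma$ and $c>0$ such that
  $\|\xi\|^2\leq c\sum_{\gamma\in\Sigma}\|\gamma\xi-\xi\|^2$ for every
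  vector $\xi$ in a unitary representation of $\Gamma$ with no nonzero
  invariant vectors.
\item[(F2)] Closed subgroups of $p$-adic Lie groups, and quotients by
  closed normal subgroups, are $p$-adic Lie groups, and
  $\dim N/H=\dim N-\dim H$.  Continuous homomorphisms between $p$-adic
  Lie groups are analytic, and two with the same differential agree on
  an open subgroup \cite[Part~II, Chapters IV and V]{serre}.
\item[(F3)] The Lie algebra $\mathfrak{sl}_n(\QQ_p)$ of $G$ is simple,
  and each of its automorphisms is the differential of a standard
  automorphism of $G$ \cite[VIII, \S13, no.~1]{bourbaki}.
\end{enumerate}

\subsection*{Two families of subgroups}

Consider the block matrices
\begin{equation}
  \label{eqn_block}
  \begin{pmatrix}a&*\\0&b\end{pmatrix},\qquad
  a\in GL_k(\QQ_p),\quad b\in GL_{n-k}(\QQ_p).
\end{equation}
Let $P_k$ be the image in $G$ of all of these, and let $Q_k$ be the
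image of those with $b\in GL_{n-k}(\ZZ_p)$.  We identify $G/P_k$ with
the space $Gr_k$ of $k$-dimensional subspaces of $\QQ_p^n$.  As $Q_k$
is open in $P_k$, the projection $G/Q_k\to Gr_k$ is countable-to-one.
For $S=P_k$ or $Q_k$, let $E(S)$ denote the orbit equivalence relation
of $\Lambda$ on $G/S$.

The matrices defining $Q_k$ span the whole algebra of block upper
triangular matrices.  It follows that $\QQ_p^k\oplus0$ is the only
proper nonzero subspace invariant under $Q_k$, and likewise for $P_k$.

\begin{lem}
  \label{lem_subgroups}
  Let $k\leq n-2$ and let $\sigma$ be a standard automorphism.  Then
  $\sigma(Q_k)\neq P_l$ for every $l$, and $\sigma(Q_k)\neq Q_l$ for
  every $l\neq k$.
\end{lem}

\begin{proof}
  Suppose that $\sigma(Q_k)$ is $P_l$ or $Q_l$.  Each of these groups
  induces the full projective linear group on its only proper nonzero
  invariant subspace.  On the other hand, $Q_k^{-T}$ preserves
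  $0\oplus\QQ_p^{n-k}$ and induces $PGL_{n-k}(\ZZ_p)$ on it, which is
  not the full group because $n-k\geq2$.  So $\sigma$ must be
  conjugation by some $h$.  Comparing invariant subspaces gives $l=k$
  and $h\in P_k$.  Since $Q_k\neq P_k$, we also have
  $hQ_kh^{-1}\neq P_k$.
\end{proof}

A nonzero polynomial in the entries of a matrix vanishes only on a
null set.  Thus $P_k$ is null, and so is every countable subset of
$G/P_k$ or $G/Q_k$.  The same principle gives the next lemma.

\begin{lem}
  \label{lem_generic}
  Let $S$ be $P_l$ or $Q_l$, let $u,u'\in G/S$, and let $a\in G$.  If
  $agu'\in\Lambda gu$ for a non-null set of $g\in G$, then
  $a\in\Lambda$ and $u'=u$.
\end{lem}

\begin{proof}
  Since $\Lambda$ is countable, there is $b\in\Lambda a$ with
  $bgu'=gu$ for a non-null set of $g$.  It suffices to show that
  $b=1$.  Let $V,V'\in Gr_l$ be the images of $u,u'$.  The condition
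  $bgV'=gV$ is polynomial in $g$ and holds on a non-null set, so it
  holds for all $g$.  In particular $gV=bV'=V$ for every $g$ in the
  stabilizer of $V'$, and so $V=V'$.  Thus $b$ fixes every
  $l$-dimensional subspace.  It therefore fixes every line, and $b=1$.
\end{proof}

\subsection*{Tuples of subspaces}

Let $G$ act diagonally on $(Gr_l)^m$.  For tuples $y=(V_i)$ and
$z=(W_i)$, put
\[\Hom(y,z)=\{a\in M_n(\QQ_p):aV_i\subset W_i\text{ for all }i\}.\]
Then $\End(y)=\Hom(y,y)$ is an algebra containing the scalars, and we
write $d(y)\geq1$ for its dimension.  The following is a special case
of the well-known fact that algebraic actions have locally closed
orbits.

\begin{lem}
  \label{lem_closure}
  Two $G$-orbits in $(Gr_l)^m$ with the same closure are equal.
\end{lem}

\begin{proof}
  The dimension of $\Hom(y,z)$ depends only on the orbits of $y$ and
  $z$.  Hence if $z_j\to z'$ and all the $z_j$ lie in one orbit, then
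  by compactness a subsequence of the spaces $\Hom(y,z_j)$ converges
  to a subspace of $\Hom(y,z')$ of the same dimension.

  Now let $Gy$ and $Gz$ have the same closure.  Approximating $z$ from
  $Gy$ gives $d(y)\leq\dim\Hom(y,z)$.  So if $z_j\in Gz$ and
  $z_j\to y$, then a subsequence of $\Hom(y,z_j)$ converges to the
  whole of $\End(y)$, which contains the identity.  Thus some
  $\Hom(y,z_j)$ contains an invertible matrix, and $z_j\in Gy$.
\end{proof}

Property~(T) enters only through the next lemma, which should be
compared with \cite[Lemma~2.7]{ioana16}.  Let $\Sigma$ and $c$ be as
in (F1), and put $C=2c$.

\begin{lem}
  \label{lem_gap}
  For every Borel map $\theta:K\to(Gr_l)^m$ there is a tuple $y$ such
  that
  \[\mu\{x:\theta(x)\notin Gy\}\leq
    C\sum_{\gamma\in\Sigma}\mu\{x:\theta(\gamma x)\notin G\theta(x)\}.\]
\end{lem}

\begin{proof}
  Denote the right-hand side by $\eta$.  For Borel $B\subset K$,
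  applying (F1) to the function $1_B-\mu(B)$ in the mean zero part of
  $L^2(K)$ gives
  \[\mu(B)(1-\mu(B))\leq
    c\sum_{\gamma\in\Sigma}\mu(B\mathbin\triangle\gamma^{-1}B).\]
  Let $O_1,O_2,\ldots$ be a basis for the topology of $(Gr_l)^m$.
  Partition $K$ according to which of $GO_1,\ldots,GO_j$ contain
  $\theta(x)$, and sum the inequality over the pieces $B$.  We find
  that two independent random points of $K$ lie in different pieces
  with probability at most $\eta$.  By Lemma~\ref{lem_closure} the
  sets $GO_i$ separate orbits, so letting $j\to\infty$ yields
  \[(\mu\times\mu)\{(x,x'):\theta(x)\notin G\theta(x')\}\leq\eta.\]
  By Fubini's theorem, $y=\theta(x')$ works for some $x'$.
\end{proof}

\section{A rigidity theorem}

In this section we first show that a map into $Gr_l$ which respects
orbits is somewhere constant or somewhere given by an automorphism.
We then use ergodicity to make the conclusion global.

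\begin{thm}
  \label{thm_local}
  Let $F:K\to Gr_l$ be a Borel map with $F(\gamma x)\in\Lambda F(x)$
  for all $\gamma\in\Gamma$ and $x\in K$.  Then either $F$ is constant
  on a non-null set, or there are a standard automorphism $\sigma$ and
  $V\in Gr_l$ such that $F(x)=\sigma(x)V$ on a non-null set.
\end{thm}

\begin{proof}
  Enumerate $\Lambda$, and for $\gamma\in\Sigma$ let $w(\gamma,x)$ be
  the first element with $F(\gamma x)=w(\gamma,x)F(x)$.  Define the
  \emph{defect} of a Borel map $\theta:K\to(Gr_l)^m$ by
  \[D(\theta)=C\sum_{\gamma\in\Sigma}
    \mu\{x:\theta(\gamma x)\neq w(\gamma,x)\theta(x)\}.\]
  By Lemma~\ref{lem_gap} there is a tuple $y$ such that
  $\theta(x)\in Gy$ outside a set of measure at most $D(\theta)$.  We
  call any such $y$ \emph{typical} for $\theta$.

  For $t\in K$, let $\theta_t(x)$ be the $2m$-tuple
  $(\theta(x),\theta(xt))$.  Since $\mu$ is right invariant,
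  \[D(\theta_t)\leq2D(\theta)+\varepsilon(t),\quad\text{where}\quad
    \varepsilon(t)=C\sum_{\gamma\in\Sigma}
    \mu\{x:w(\gamma,xt)\neq w(\gamma,x)\}.\]
  Moreover $\varepsilon(t)\to0$ as $t\to1$, because $w$ takes
  countably many values and $\mu(Bt\mathbin\triangle B)\to0$ for each
  Borel $B\subset K$.

  Call a pair $(\theta,y)$, of any length $m$, \emph{good} if the
  first coordinate of $\theta$ is $F$, the tuple $y$ is typical for
  $\theta$, and
  \[D(\theta)\leq4^{-d(y)-1}.\]
  Good pairs exist because $D(F)=0$.  Fix one for which $d=d(y)$ is as
  small as possible, and fix an open subgroup $U\leq K$ on which
  $\varepsilon\leq4^{-d-1}$.  Then $D(\theta)\leq1/16$, and
  \begin{equation}
    \label{eqn_defect}
    D(\theta_t)\leq4^{-d}\leq1/4\qquad\text{for all }t\in U.
  \end{equation}

  Let $H\leq G$ be the stabilizer of $y$.  It is the group of units of
  $\End(y)$ modulo scalars, so $\dim H=d-1$.  Let $N\leq G$ be the
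  normalizer of the algebra $\End(y)$.  Then $N$ is closed and $H$ is
  normal in $N$.  The $p$-adic Lie group $L=N/H$ acts freely on the
  right of the orbit $Gy$ by $(gy)\cdot bH=gby$.

  \begin{claim}
    For each $t\in U$ there is a unique $\delta(t)\in L$ such that
    \begin{equation}
      \label{eqn_delta}
      \theta(x)\in Gy\quad\text{and}\quad
      \theta(xt)=\theta(x)\cdot\delta(t)
    \end{equation}
    for a set of $x\in K$ of measure at least $3/4$.
  \end{claim}

  Let $z$ be typical for $\theta_t$.  Since
  $\frac14+\frac1{16}+\frac1{16}<1$, there is an $x$ with
  $\theta_t(x)\in Gz$ and $\theta(x),\theta(xt)\in Gy$.  We may
  therefore take $z=(y,by)$ for some $b\in G$.  If $d(z)<d$, then
  \eqref{eqn_defect} shows that $(\theta_t,z)$ is good, contrary to
  the choice of $d$.  Hence
  \[\End(z)=\End(y)\cap b\End(y)b^{-1}\]
  has dimension $d$, which means that $b\in N$.  Put $\delta(t)=bH$.
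  Then \eqref{eqn_delta} holds whenever $\theta_t(x)\in Gz$.
  Uniqueness follows from the freeness of the action of $L$, and this
  proves the claim.

  \begin{claim}
    The map $\delta:U\to L$ is a continuous homomorphism.
  \end{claim}

  Let $s,t\in U$.  Three sets of measure at least $3/4$ have a common
  point, so for some $x$ we have
  \[\theta(x)\cdot\delta(st)=\theta(xst)=\theta(xs)\cdot\delta(t)
    =\theta(x)\cdot\delta(s)\delta(t).\]
  By freeness, $\delta(st)=\delta(s)\delta(t)$.  The graph of the
  action of $L$ on $Gy$ is $\sigma$-compact, so the condition defining
  $\delta(t)$ is Borel.  Thus $\delta$ has a Borel graph, and a
  homomorphism of Polish groups with a Borel graph is continuous
  \cite[9.10 and 14.12]{kechris}.  This proves the claim.

  \medskip
  By (F2) and (F3), the differential of $\delta$ is either zero or
  injective.  If it is zero, we shrink $U$ so that $\delta$ is
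  trivial.  If it is injective, then
  \[\dim G\leq\dim L\leq\dim G-(d-1).\]
  So $d=1$, that is, $\End(y)$ consists of scalars.  Then $H=1$ and
  $L=G$, and the differential is an automorphism of
  $\mathfrak{sl}_n(\QQ_p)$.  In this case we shrink $U$ so that
  $\delta$ is the restriction of a standard automorphism $\tau$.

  By Fubini's theorem there is a point $x=x_0$ for which
  \eqref{eqn_delta} holds for a non-null set of $t\in U$.  Write
  $\theta(x_0)=gy$, and let $V_1$ be the first coordinate of $y$.  For
  these $t$, taking first coordinates in \eqref{eqn_delta} gives
  $F(x_0t)=gV_1$ in the first case, and $F(x_0t)=g\tau(t)V_1$ in the
  second.  In the second case, put $h=g\tau(x_0)^{-1}$.  Then
  $\sigma(x)=h\tau(x)h^{-1}$ and $V=hV_1$ are as required.
\end{proof}

\begin{thm}
  \label{thm_global}
  Let $S\in\{P_k,Q_k\}$ and $S'\in\{P_l,Q_l\}$.  Let $X\subset G/S$ be
  a conull $\Lambda$-invariant Borel set, and let $f:X\to G/S'$ be a
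  Borel reduction from the restriction of $E(S)$ to $E(S')$.  Then
  some standard automorphism carries $S$ onto $S'$, and $\Lambda f(X)$
  is conull in $G/S'$.
\end{thm}

\begin{proof}
  Extend $f$ to be constant off $X$.  Let $u\in G/S$ be the identity
  coset, let $\pi:G/S'\to Gr_l$ be the projection, and put
  $F(x)=\pi f(xu)$ for $x\in K$.  The map $\pi f$ is countable-to-one
  on $X$, so $F$ is not constant on any non-null set.  By
  Theorem~\ref{thm_local}, there are a standard $\sigma$ and a
  subspace $V$ with $\sigma(x)^{-1}f(xu)\in\pi^{-1}(V)$ for a non-null
  set of $x$.  Since $\pi^{-1}(V)$ is countable, there are
  $u'\in G/S'$ and a non-null Borel set $B\subset K$ such that
  \[f(xu)=\sigma(x)u'\qquad\text{for all }x\in B.\]

  \begin{claim}
    $\sigma(\Lambda)=\Lambda$.
  \end{claim}

  If $\lambda\in\Lambda$ is close enough to $1$, then
  $B\cap\lambda^{-1}B$ is non-null.  For $x$ in this set,
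  \[\sigma(\lambda)\sigma(x)u'=f(\lambda xu)\in\Lambda f(xu)
    =\Lambda\sigma(x)u',\]
  and so $\sigma(\lambda)\in\Lambda$ by Lemma~\ref{lem_generic}.  Let
  $h\in GL_n(\QQ_p)$ be the conjugating matrix in $\sigma$.  The
  inverse-transpose preserves $\Lambda$, so
  $h\lambda h^{-1}\in\Lambda$ for all $\lambda\in\Lambda$ near $1$.
  Given $a\in M_n(\QQ)$ and $j$ large, this says that
  $h(1+p^ja)h^{-1}$ is a scalar multiple of a rational matrix.  Its
  trace is a nonzero rational number, so the scalar is rational, and
  hence $hah^{-1}\in M_n(\QQ)$.  Thus conjugation by $h$ is an
  injective $\QQ$-linear map of $M_n(\QQ)$ into itself.  It is
  therefore onto, and the claim follows.

  \medskip
  By the claim, the set of $g\in G$ with $f(gu)\in\Lambda\sigma(g)u'$
  is $\Lambda$-invariant.  It contains $B$, so it is conull.  In
  particular $\Lambda f(X)$ is conull.  Now fix $s\in G$.  Since $f$
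  is a reduction on $X$, for almost every $g$ we have
  \[gsu\in\Lambda gu\iff f(gsu)\in\Lambda f(gu)\iff
    \sigma(g)\sigma(s)u'\in\Lambda\sigma(g)u'.\]
  By Lemma~\ref{lem_generic}, the first condition holds for all $g$ if
  $su=u$, and for almost no $g$ otherwise.  Likewise the last holds
  for all $g$ if $\sigma(s)u'=u'$, and for almost no $g$ otherwise.
  So $\sigma(S)$ is the stabilizer of $u'$, which is a conjugate of
  $S'$.  Composing $\sigma$ with an inner automorphism finishes the
  proof.
\end{proof}

\section{From abelian groups to homogeneous spaces}

The translation in this section goes back to Kurosh and Malcev
\cite[\S93]{fuchs}, and versions of it appear in \cite{thomas},
\cite{plocal} and \cite{coskey}.  We include the argument for
completeness.

\begin{lem}
  \label{lem_dictionary}
  The relation $\cong_{n,p}^k$ is bireducible with $E(Q_k)$, and
  $\sim_{n,p}^k$ is bireducible with $E(P_k)$.
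\end{lem}

\begin{proof}
  For $A\in R(n,p)$, let $\bar A$ be its closure in $\QQ_p^n$.  For
  large $j$, the group $A$ contains $p^j\ZZ_{(p)}^n$, and any given
  open subgroup of $\QQ_p^n$ contains $p^j\ZZ_p^n$.  Since
  \[\QQ^n/p^j\ZZ_{(p)}^n=\QQ_p^n/p^j\ZZ_p^n,\]
  the map $A\mapsto\bar A$ is a $GL_n(\QQ)$-equivariant bijection from
  $R(n,p)$ to the set of open subgroups of $\QQ_p^n$.  It preserves
  intersections and indices, and its inverse is
  $M\mapsto M\cap\QQ^n$.

  An open subgroup $M$ is a $\ZZ_p$-module of rank $n$.  It is
  therefore the direct sum of its maximal divisible subgroup $V_M$,
  which is a subspace, and a free $\ZZ_p$-module.  If $M=\bar A$, then
  $\dim V_M$ is the divisible rank of $A$.  (See \cite[\S93]{fuchs}
  for these two facts.)  Thus $R(n,p,k)$ corresponds to the
  $GL_n(\QQ_p)$-orbit of $M_k=\QQ_p^k\oplus\ZZ_p^{n-k}$.  The
  stabilizer $T$ of $M_k$ consists of the matrices \eqref{eqn_block}
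  with $b\in GL_{n-k}(\ZZ_p)$.  The bijection
  $gT\mapsto gM_k\cap\QQ^n$ is continuous, and hence a Borel
  isomorphism.  We obtain equivariant, countable-to-one Borel
  surjections
  \[R(n,p,k)\cong GL_n(\QQ_p)/T\longrightarrow G/Q_k
    \longrightarrow G/P_k.\]

  The fibers over $G/Q_k$ are the homothety classes
  $\{p^jM:j\in\ZZ\}$, and each lies within one $GL_n(\QQ)$-orbit.  So
  the map to $G/Q_k$ reduces $\cong_{n,p}^k$ to $E(Q_k)$.  The map to
  $G/P_k$ is $M\mapsto V_M$, and its fibers are the commensurability
  classes.  Indeed, a divisible group has no proper subgroup of finite
  index, and any two lattices in $\QQ_p^n/V_M$ are commensurable.  So
  this map reduces $\sim_{n,p}^k$ to $E(P_k)$.  Both maps have Borel
  right inverses by the Lusin--Novikov theorem \cite[18.10]{kechris},
  and these are reductions in the opposite direction.
\end{proof}

The proof also shows that quasi-isomorphic groups have the same
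divisible rank, and that the groups of divisible rank $0$ and $n$ are,
up to isomorphism, just $\ZZ_{(p)}^n$ and $\QQ^n$.

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem A]
  We may assume that $k<l$, so that $k\leq n-2$.  By
  Lemma~\ref{lem_dictionary} and Theorem~\ref{thm_global}, a Borel
  reduction in either direction gives a standard automorphism $\sigma$
  with $\sigma(Q_k)=Q_l$.  This contradicts Lemma~\ref{lem_subgroups}.
\end{proof}

\begin{proof}[Proof of Theorem B]
  In the same way, a Borel reduction in either direction gives a
  standard automorphism $\sigma$ with $\sigma(Q_k)=P_k$.  Since
  $k\leq n-2$, this again contradicts Lemma~\ref{lem_subgroups}.
\end{proof}

\begin{proof}[Proof of Corollary C]
  Up to bireducibility, $\cong_{n,p}$ is the disjoint union of
  $E(Q_1),\ldots,E(Q_{n-1})$ and two points, and $\sim_{n,p}$ is the
  disjoint union of $E(P_1),\ldots,E(P_{n-1})$ and two points.
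  Suppose that $f$ reduces one union to the other.  By ergodicity,
  each summand $G/S$ of the domain has a conull invariant Borel subset
  which $f$ maps into a single summand.  That summand is not a point,
  because $\Lambda$-orbits are null.  So Theorem~\ref{thm_global}
  applies.

  If $f$ reduces isomorphism to quasi-isomorphism, then a standard
  automorphism carries $Q_1$ onto some $P_l$, contrary to
  Lemma~\ref{lem_subgroups}.  If $f$ goes the other way, then by
  Lemma~\ref{lem_subgroups} it sends almost all of $G/P_1$ and almost
  all of $G/P_{n-1}$ into $G/Q_{n-1}$.  There both images have conull
  saturation, so some $\Lambda$-orbit meets both.  But $1\neq n-1$, so
  points of $G/P_1$ and $G/P_{n-1}$ are never equivalent, and $f$ is
  not a reduction.
\end{proof}

\begin{rem}
  Suppose that in Theorem~\ref{thm_local} the map $F$ takes its values
  in a Grassmann space over $\QQ_q$, with $q\neq p$.  The same proof
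  gives a continuous homomorphism $\delta$ from $U$ to a $q$-adic Lie
  group.  The domain has an open pro-$p$ subgroup and the target has
  an open pro-$q$ subgroup, so $\delta$ has open kernel and $F$ is
  constant on a non-null set.  Hence a Borel reduction cannot send a
  conull subset of any $G/S$ to $q$-local groups.  The proof of
  Corollary C therefore applies also to the space $\bigcup_pR(n,p)$ of
  all local groups of rank $n$, which recovers the corresponding
  statement in \cite{coskey}.
\end{rem}

\begin{thebibliography}{BHV}

\bibitem[AK]{adamskechris} S.~Adams and A.~S. Kechris, \emph{Linear
    algebraic groups and countable Borel equivalence relations},
  J. Amer. Math. Soc. \textbf{13} (2000), 909--943.

\bibitem[BF]{baderfurman} U.~Bader and A.~Furman, \emph{Algebraic
    representations of ergodic actions and super-rigidity},
  arXiv:1311.3696.

\bibitem[Ba]{baer} R.~Baer, \emph{Abelian groups without elements of
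    finite order}, Duke Math. J. \textbf{3} (1937), 68--122.

\bibitem[BHV]{bhv} B.~Bekka, P.~de la Harpe and A.~Valette,
  \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[Bo]{bourbaki} N.~Bourbaki, \emph{Lie groups and Lie algebras,
    Chapters 7--9}, Springer, 2005.

\bibitem[Co]{coskey} S.~Coskey, \emph{The classification of
    torsion-free abelian groups of finite rank up to isomorphism and
    up to quasi-isomorphism}, Trans. Amer. Math. Soc. \textbf{364}
  (2012), 175--194; arXiv:0902.1218.

\bibitem[Fuc]{fuchs} L.~Fuchs, \emph{Infinite abelian groups},
  Vol.~II, Academic Press, 1973.

\bibitem[Fur]{furman} A.~Furman, \emph{A survey of measured group
    theory}, in Geometry, rigidity, and group actions, University of
  Chicago Press, 2011, 296--374.

\bibitem[Hj]{hjorth} G.~Hjorth, \emph{Around nonclassifiability for
    countable torsion free abelian groups}, in Abelian groups and
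  modules (Dublin, 1998), Birkh\"auser, 1999, 269--292.

\bibitem[Io1]{ioana11} A.~Ioana, \emph{Cocycle superrigidity for
    profinite actions of property (T) groups}, Duke Math. J.
  \textbf{157} (2011), 337--367.

\bibitem[Io2]{ioana16} A.~Ioana, \emph{Orbit equivalence and Borel
    reducibility rigidity for profinite actions with spectral gap},
  J. Eur. Math. Soc. \textbf{18} (2016), 2733--2784; arXiv:1309.3026.

\bibitem[Io3]{ioana17} A.~Ioana, \emph{Strong ergodicity, property
    (T), and orbit equivalence rigidity for translation actions},
  J. Reine Angew. Math. \textbf{733} (2017), 203--250;
  arXiv:1406.6628.

\bibitem[Ke]{kechris} A.~S. Kechris, \emph{Classical descriptive set
    theory}, Springer, 1995.

\bibitem[Se]{serre} J.-P. Serre, \emph{Lie algebras and Lie groups},
  Lecture Notes in Mathematics 1500, Springer, 1992.

\bibitem[Th1]{thomas} S.~Thomas, \emph{The classification problem for
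    torsion-free abelian groups of finite rank}, J. Amer. Math. Soc.
  \textbf{16} (2003), 233--258.

\bibitem[Th2]{plocal} S.~Thomas, \emph{The classification problem for
    $p$-local torsion-free abelian groups of finite rank}, preprint,
  2002.

\end{thebibliography}

\end{document}
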